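\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\makeatletter
\renewcommand\@biblabel[1]{}
\makeatother

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathrm e}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\stp}{\stackrel{\P}{\to}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bdel}{\boldsymbol\delta}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Distance covariance of time series]{A short proof of the limit theory for the distance covariance of time series}
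\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distance covariance has become a standard device for detecting nonlinear dependence in time series. Its limit theory for strongly mixing sequences and general weight measures is due to Davis, Matsui, Mikosch and Wan (2018). We give a proof of their weak convergence theorem that takes about a page. It uses nothing about mixing beyond the covariance inequality and the central limit theorem for real random variables. One argument covers both the independent and the dependent case, and it works under weaker hypotheses than the original ones. We also apply the method to the residuals of a fitted autoregression.
\end{abstract}

\keywords{Distance covariance, strong mixing, empirical characteristic function, uniform integrability, AR process, residuals}
\subjclass[2020]{Primary 62M10; Secondary 60E10, 60F05, 60G10}
\maketitle

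\section{Introduction}

A time series can be uncorrelated and still far from independent, and its sample autocorrelations then say little about it. One remedy is to compare characteristic functions instead of second moments. For random vectors $X\in\R^p$, $Y\in\R^q$ and a Borel measure $\mu$ on $\R^{p+q}$, put
\[
C(s,t)=\varphi_{X,Y}(s,t)-\varphi_X(s)\varphi_Y(t),\qquad
T(X,Y;\mu)=\|C\|_\mu^2=\int|C(s,t)|^2\,\mu(ds,dt),
\]
where $\varphi$ denotes a characteristic function. The number $T(X,Y;\mu)$ is the \emph{distance covariance}. The empirical characteristic functions of a sample $(X_k,Y_k)$, $k=1,\ldots,n$, give the analogs $C_n$ and $T_n(X,Y;\mu)=\|C_n\|_\mu^2$.

Such statistics were studied for iid data by Feuerverger (1993) and Sz\'ekely, Rizzo and Bakirov (2007), and for time series by Zhou (2012). Davis, Matsui, Mikosch and Wan (2018), henceforth DMMW,\footnote{Statement numbers, and all comments on that paper, refer to the preprint arXiv:1606.05481 of June 2016.} allow general weights $\mu$. Their Theorem~3.2 says that, under strong mixing, $nT_n$ converges in distribution if $X$ and $Y$ are independent, and $\sqrt n(T_n-T)$ is asymptotically normal otherwise. Their proof establishes weak convergence of continuous random fields on compact sets by a multiparameter tightness criterion. It then treats the complement by higher moment estimates, with separate arguments for the two cases.

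In this paper we give a shorter proof. Write $\sqrt n(C_n-C)=S_n-J_n$, where $S_n$ is a normalized sum and $J_n$ is $\sqrt n$ times a product of two centered sample means. A variance bound shows that $S_n$ is close in $L^2(\mu)$ to a step function, so its limit comes from the ordinary central limit theorem. In $J_n$ we bound one factor in mean square and the other \emph{pathwise}, and dominated convergence then shows that $J_n$ is negligible. No tightness criterion, fourth moment inequality, $V$-statistic theory or infinite-dimensional central limit theorem is invoked.

Several later papers treat related statistics. Kroll (2022) uses $V$-statistics for absolutely regular sequences in metric spaces. Betken and Dehling (2021) regard $C_n$ as an element of $L^2(\mu)$, for the weight $s^{-2}t^{-2}ds\,dt$ and long-range dependent data. Closest to our approach are Diz-Castro, Febrero-Bande and Gonz\'alez-Manteiga (2026). They obtain both limits for kernel statistics of functionals of absolutely regular sequences from the Hilbert space central limit theorem of Dehling, Sharipov and Wendler (2015). These settings correspond to product measures $\mu$, for which the norm of $J_n$ factorizes, and they do not contain the theorem of DMMW.

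The decomposition $S_n-J_n$ appears already in DMMW, and the $L^2(\mu)$ viewpoint is that of the papers just cited. Our Lemma~\ref{lem:clt} is a standard finite-dimensional approximation; for results of this type see Cremers and Kadelka (1986) and Merlev\`ede, Peligrad and Utev (1997). The link between the mixing central limit theorem and uniform integrability is also classical; see Denker (1986). What appears to be new is the treatment of $J_n$ for arbitrary $\mu$, and the resulting reduction of the whole theorem to scalar facts.

DMMW also find the limit for the residuals of an autoregression, a result extended to other models by Wan and Davis (2022). Our method gives a short proof of this as well. The finite variance case is obtained in full. In the infinite variance case we add a condition on $\mu$ near the origin. It is automatic for finite $\mu$, and without some such condition the asserted limit need not be finite.

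Section~\ref{sec:prelim} contains a pathwise bound and the scalar results that we quote. The limit theorems for stationary sequences are in Section~\ref{sec:asymp}, and the one for residuals is in Section~\ref{sec:ar}. Theorems~\ref{thm:main} and~\ref{thm:ar} are proved in Appendices~\ref{app:main} and~\ref{app:ar}.

\section{Preliminaries on distance covariance and stationary sequences}\label{sec:prelim}

\subsection{Conditions on the weight measure}
Throughout, $((X_k,Y_k))_{k\in\Z}$ is strictly stationary with generic element $(X,Y)$. We write $\E_n$ for the average over $k=1,\ldots,n$ and $\|\cdot\|_u$ for the norm of $L^u(\P)$. The letter $c$ denotes constants that do not depend on $n,s,t$. Put
\[
U_k(s)=\ex^{i\langle s,X_k\rangle}-\varphi_X(s),\qquad
V_k(t)=\ex^{i\langle t,Y_k\rangle}-\varphi_Y(t).
\]
Both $C$ and $C_n$ are covariances, so centering does not change them:
\begin{equation}\label{eq:cov}
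C=\E[U_0V_0],\qquad C_n=\E_n[UV]-\E_n[U]\,\E_n[V].
\end{equation}
Fix $\theta\in[0,1]$ and let $\rho(s)=(1\wedge|s|)^\theta$. Our condition on the weight is
\begin{equation}\label{eq:mu}
\int\rho(s)^2\rho(t)^2\,\mu(ds,dt)<\infty .
\end{equation}
Every finite measure satisfies it with $\theta=0$. The functions in \eqref{eq:cov} vanish when $s=0$ or $t=0$, so we restrict $\mu$ to $O=\{z=(s,t):s\ne0,\ t\ne0\}$. By \eqref{eq:mu}, $\mu$ is finite on compact subsets of $O$.

\begin{lemma}\label{lem:env}
If $a=4\,\E[(1+|X|)^\theta]<\infty$, then
$|\ex^{i\langle s,x\rangle}-\varphi_X(s)|\le a\,\rho(s)(1+|x|)^\theta$ for all $s,x\in\R^p$.
\end{lemma}

\begin{proof}
We have $|\ex^{i\langle s,x\rangle}-1|\le2(1\wedge|s||x|)^\theta\le2\rho(s)(1+|x|)^\theta$. Taking expectations bounds $|\varphi_X(s)-1|$. Add the two bounds.
\end{proof}

With $A_k=a(1+|X_k|)^\theta$, and $B_k$ defined in the same way from $Y_k$, we thus have
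\begin{equation}\label{eq:env}
|U_k(s)|\le\rho(s)A_k,\qquad |V_k(t)|\le\rho(t)B_k .
\end{equation}

\subsection{Scalar central limit theorems}
For a centered stationary real sequence $(\eta_k)$, put $\zeta_n=n^{-1/2}\sum_{k=1}^n\eta_k$. We need the following property, in which $\tau^2\ge0$ depends on the sequence:
\begin{equation}\label{eq:P}
\E[\zeta_n^2]\le c_0\|\eta_0\|_u^2\quad(n\ge1),\qquad
\E[\zeta_n^2]\to\tau^2,\qquad \zeta_n\std N(0,\tau^2).
\end{equation}
It holds in two classical situations.
\begin{enumerate}
\item[(a)] The sequence $((X_k,Y_k))$ has strong mixing coefficients $(\alpha_h)$ with $\sum_h\alpha_h^{1/r}<\infty$ for some $r>1$, and $\eta_k=f(X_k,Y_k)\in L^u(\P)$ with $u=2r/(r-1)$. For two such sequences the covariance inequality states that
\[
|\E[\eta_0\eta_h']|\le8\,\alpha_h^{1/r}\|\eta_0\|_u\|\eta_0'\|_u,\qquad h\ge1;
\]
see Doukhan (1994), Section~1.2.2, Theorem~3. This gives the first two relations in \eqref{eq:P}, with $c_0=1+16\sum_{h\ge1}\alpha_h^{1/r}$ and $\tau^2=\sum_{j\in\Z}\E[\eta_0\eta_j]$. The third is Theorem~18.5.3 of Ibragimov and Linnik (1971); it is trivial if $\tau=0$.
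\item[(b)] The $\eta_k$ are ergodic martingale differences with finite variance. Then \eqref{eq:P} holds with $u=2$, $c_0=1$ and $\tau^2=\E[\eta_0^2]$; see Billingsley (1961).
\end{enumerate}

\section{The empirical distance covariance of a stationary sequence}\label{sec:asymp}

\subsection{Consistency and weak convergence}
The bound \eqref{eq:env} gives consistency at once.

\begin{theorem}\label{thm:cons}
Let $((X_k,Y_k))$ be stationary and ergodic. Assume \eqref{eq:mu} and $\E[|X|^{2\theta}+|Y|^{2\theta}]<\infty$. Then $T_n(X,Y;\mu)\to T(X,Y;\mu)<\infty$ almost surely.
\end{theorem}

\begin{proof}
By the ergodic theorem and Fubini's theorem, almost surely $C_n\to C$ $\mu$-a.e.\ and $\sup_n\E_n[A^2]\,\E_n[B^2]<\infty$. The Cauchy--Schwarz inequality and \eqref{eq:env} give
$|C_n(s,t)|^2\le\rho(s)^2\rho(t)^2\,\E_n[A^2]\,\E_n[B^2]$. Apply dominated convergence.
\end{proof}

This contains Theorem~3.1 of DMMW: take $\theta=0$ for finite $\mu$, and half their moment index otherwise. We come to the main result. Write $W_k(s,t)=U_k(s)V_k(t)-C(s,t)$.

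\begin{theorem}\label{thm:main}
Let $((X_k,Y_k))$ be strictly stationary with $\sum_h\alpha_h^{1/r}<\infty$ for some $r>1$, and put $u=2r/(r-1)$. Assume that, for some $\theta\in[0,1]$, condition \eqref{eq:mu} holds and
\begin{equation}\label{eq:mom}
\E\big[(1+|X_0|)^{\theta u}(1+|Y_0|)^{\theta u}\big]<\infty .
\end{equation}
Then $\sqrt n\,(C_n-C)\std G$ in $L^2(\mu)$, where $G$ is the centered complex Gaussian field with
\begin{equation}\label{eq:G}
\E\big[G(z)\ov{G(z')}\big]=\sum_{j\in\Z}\E\big[W_0(z)\ov{W_j(z')}\big],\qquad
\E\big[G(z)G(z')\big]=\sum_{j\in\Z}\E\big[W_0(z)W_j(z')\big].
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item If $X_0$ and $Y_0$ are independent, then $n\,T_n(X,Y;\mu)\std\|G\|_\mu^2$.
\item In general,
\[
\sqrt n\,\big(T_n(X,Y;\mu)-T(X,Y;\mu)\big)\std\int2\,\mathrm{Re}\{G(z)\ov{C(z)}\}\,\mu(dz),
\]
and the limit is a centered normal random variable.
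\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\begin{remark}\label{rem:full}
Theorem~\ref{thm:main} contains Theorem~3.2 of DMMW. They have the same mixing condition. For some $\alpha\in(u/2,u]$, $\epsilon\in[0,1/2)$ and $0\le\alpha'\le\min(2,\alpha)$ they assume
\[
\int\big(1\wedge|s|^{\alpha'(1+\epsilon)/u}\big)\big(1\wedge|t|^{\alpha'(1+\epsilon)/u}\big)\,\mu(ds,dt)<\infty .
\]
They also require moments of $|X|$ and $|Y|$, of order $\alpha$ in part (1) and of order $2\alpha$ in part (2), and moments of products of coordinates. Take $\theta=\alpha/u$. Then \eqref{eq:mu} holds because $\alpha'(1+\epsilon)/u\le2\theta$. Condition \eqref{eq:mom} holds by independence in part (1) and by the Cauchy--Schwarz inequality in part (2).

The moments of products of coordinates and the restriction $\alpha>u/2$ are not needed, and for finite $\mu$ no moments are needed at all. In part (2), DMMW print the integrand without the conjugation bar, which amounts to replacing $G$ by $\ov G$.
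\end{remark}

\begin{remark}\label{rem:inf}
Our proof discards an event of small probability before taking expectations. There is a reason for this: the hypotheses of DMMW allow $\E[T_n]=\infty$ for every $n\ge2$.

Let $(X_k)$ be iid with $\P(X>x)=x^{-5/3}$, $x\ge1$, and let $Y_k=X_{k+1}$. Let $\mu$ be the measure $s^{-8/3}ds$ on the segment $\{(s,s):0<s<1\}$. The hypotheses of their part (1) hold with $r=21$, $\alpha=\alpha'=3/2$ and $\epsilon=2/5$. Fix $n\ge2$, and consider the event that $1\le sX_2\le2$ while all other $X_j$, $1\le j\le n+1$, are at most $2$. It has probability $(1-2^{-5/3})^{n+1}s^{5/3}$, and on it
\[
C_n(s,s)=-n^{-2}(\ex^{isX_2}-1)^2+O(s),\qquad s\downarrow0 .
\]
Hence $\E[|C_n(s,s)|^2]\ge c_ns^{5/3}$ for small $s$ and some $c_n>0$, and $\E[T_n]=\infty$. In particular, the moment bound in Lemma~A.1(1) of DMMW, which here would be of order $s^2$, does not hold in the generality stated. Theorem~\ref{thm:main} shows that their theorem is nevertheless true.
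\end{remark}

\subsection{Lagged distance correlation}
Let $\mu=\mu_1\times\mu_2$ and $T^{X,Y}_\mu(h)=T(X_0,Y_h;\mu)$. Put $T^X_\mu(0)=T(X,X;\mu_1\times\mu_1)$ and $T^Y_\mu(0)=T(Y,Y;\mu_2\times\mu_2)$, and assume that both are positive. The cross-distance correlation is $R^{X,Y}_\mu(h)=T^{X,Y}_\mu(h)/(T^X_\mu(0)T^Y_\mu(0))^{1/2}$. An additional subscript $n$ marks empirical versions, computed from the available pairs.

\begin{corollary}
Assume the mixing condition of Theorem~\ref{thm:main}, condition \eqref{eq:mu} and $\E[|X|^{\theta u}+|Y|^{\theta u}]<\infty$. If $X_0$ and $Y_h$ are independent, then
\[
n\,R^{X,Y}_{n,\mu}(h)\std\|G_h\|_\mu^2\big/\big(T^X_\mu(0)\,T^Y_\mu(0)\big)^{1/2},
\]
where $G_h$ is the field \eqref{eq:G} for the sequence $((X_k,Y_{k+h}))$.
\end{corollary}

\begin{proof}
The shifted sequence has mixing coefficients at most $\alpha_{j-|h|}$ for $j>|h|$, so Theorem~\ref{thm:main} applies to the numerator. Neither $\mu_i$ is concentrated at $0$, so \eqref{eq:mu} gives $\int\rho^2d\mu_i<\infty$ for $i=1,2$. Since mixing implies ergodicity, Theorem~\ref{thm:cons} applies to the denominator.
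\end{proof}

\section{Distance covariance of the residuals of an AR($p$) process}\label{sec:ar}

Let $X_k=\bphi^T\bfX_{k-1}+Z_k$ be a causal autoregression, where $\bfX_k=(X_k,\ldots,X_{k-p+1})^T$. The noise $(Z_k)$ is iid, and it is centered if it is integrable. Then $X_k=\sum_j\psi_jZ_{k-j}$, where $\psi_j=0$ for $j<0$ and $\psi_j$ decays geometrically. The least squares estimator satisfies
\begin{equation}\label{eq:ls}
\wh\bphi-\bphi=\Big(\sum_{k=p+1}^n\bfX_{k-1}\bfX_{k-1}^T\Big)^{-1}\sum_{k=p+1}^n\bfX_{k-1}Z_k ,
\end{equation}
and the residuals are $\wh Z_k=X_k-\wh\bphi^T\bfX_{k-1}$.

As in DMMW, auto-distance covariances are taken with respect to $\mu=\mu_1\times\mu_1$. We assume
\begin{equation}\label{eq:m2}
\int s^2\,\mu_1(ds)<\infty .
\end{equation}
This follows from their condition, which is the $\mu$-integrability of
\[
(1\wedge s^2)(1\wedge t^2)+(s^2+t^2)\1(|s|\wedge|t|>1).
\]
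Indeed, the first term controls the part of \eqref{eq:m2} with $|s|\le1$, and the second controls the rest.

Let $T^{\wh Z}_{n,\mu}(h)$ be the empirical distance covariance of the pairs $(\wh Z_j,\wh Z_{j+h})$, $p<j\le n-h$.\footnote{For finite $\mu$, other conventions for the end terms change $C_n$ uniformly by $O(1/n)$ and have no effect. If $\mu$ has infinite mass near the origin, the divisor must be the number of pairs for the statistic to be finite.} Put $R^{\wh Z}_{n,\mu}(h)=T^{\wh Z}_{n,\mu}(h)/T^{\wh Z}_{n,\mu}(0)$ and $\Psi_h=(\psi_{h-1},\ldots,\psi_{h-p})^T$. Let $G_h$ be the field \eqref{eq:G} for the sequence $((Z_k,Z_{k+h}))$. In statements about $R^{\wh Z}_{n,\mu}$ we assume $T^Z_\mu(0)>0$.

\begin{theorem}\label{thm:ar}
Assume \eqref{eq:m2} and let $h\ge1$.
\begin{enumerate}
\item If $0<\sigma^2=\E[Z^2]<\infty$, then
\begin{equation}\label{eq:arlim}
n\,T^{\wh Z}_{n,\mu}(h)\std\|G_h+\xi_h\|_\mu^2,\qquad
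n\,R^{\wh Z}_{n,\mu}(h)\std\|G_h+\xi_h\|_\mu^2/T^Z_\mu(0),
\end{equation}
where $\xi_h(s,t)=-t\,\varphi_Z(t)\,\varphi_Z'(s)\,\Psi_h^T\bfQ$. The pair $(G_h,\bfQ)$ is centered Gaussian and, with $\Gamma_p=\E[\bfX_0\bfX_0^T]$,
\begin{equation}\label{eq:GQ}
\E[\bfQ\bfQ^T]=\sigma^2\Gamma_p^{-1},\qquad
\E[G_h(s,t)\bfQ]=-\varphi_Z'(s)\,\varphi_Z'(t)\,\Gamma_p^{-1}\Psi_h .
\end{equation}
\item Let $Z$ belong to the domain of attraction of a stable law with index $\alpha\in(0,2)$, and assume
\begin{equation}\label{eq:kappa}
\int(1\wedge|s|^\kappa)\,\mu_1(ds)<\infty\qquad\text{for some }\kappa\in[0,\alpha).
\end{equation}
Then \eqref{eq:arlim} holds with $\xi_h=0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:ar}.

\begin{remark}
Part (1) is Theorem~4.1(1) of DMMW. Our sign of $\xi_h$ is the one derived in the proof of their Lemma~B.2; the statement of that lemma has the opposite sign.

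Their part (2) is stated without \eqref{eq:kappa}. This condition holds for every finite $\mu$, and it cannot simply be dropped. Take $Z$ symmetric $\alpha$-stable and $\mu_1(ds)=|s|^{-1-\alpha}\1(|s|\le1)\,ds$. Their condition on $\mu$ is satisfied, but
\[
\int\E[|G_h|^2]\,d\mu=\Big(\int(1-|\varphi_Z|^2)\,d\mu_1\Big)^2=\infty .
\]
A Gaussian element of a Hilbert space has a finite second moment, so $G_h$ is not a random element of $L^2(\mu)$. We do not treat the borderline weights for which this integral is finite while \eqref{eq:kappa} fails.
\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first pass from \eqref{eq:P} to convergence in $L^2(\mu)$.

\begin{lemma}\label{lem:clt}
Let $\mu$ be a Borel measure on a $\sigma$-compact metric space, finite on compact sets. Let $(W_k)$ be a stationary sequence of centered complex random fields with continuous paths on this space. Assume that $z\mapsto W_0(z)$ is continuous into $L^u(\P)$ and that $\int\|W_0(z)\|_u^2\,\mu(dz)<\infty$. Assume also that \eqref{eq:P} holds, with fixed $u$ and $c_0$, for all finite real linear combinations of the sequences $(\mathrm{Re}\,W_k(z))_k$ and $(\mathrm{Im}\,W_k(z))_k$. Then
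\[
S_n=n^{-1/2}\sum_{k=1}^nW_k\std G\qquad\text{in }L^2(\mu),
\]
where $G$ is the centered Gaussian field whose second moments are the limits of those of $S_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:P} and the Cram\'er--Wold device, the finite-dimensional distributions of $S_n$ converge to those of $G$. Also by \eqref{eq:P}, both $F=S_n$ and $F=G$ satisfy
\begin{equation}\label{eq:inc}
\E[|F(z)|^2]\le2c_0\|W_0(z)\|_u^2,\qquad
\E[|F(z)-F(z')|^2]\le2c_0\|W_0(z)-W_0(z')\|_u^2 .
\end{equation}
Thus $G$ is continuous in mean square, and we may take a jointly measurable version of it.

Given $\vep>0$, choose a compact set $K$ with $\int_{K^c}\|W_0(z)\|_u^2\,\mu(dz)\le\vep$. By uniform continuity, $K$ splits into Borel sets $K_1,\ldots,K_m$ with points $z_l\in K_l$ such that
\[
\sum_{l=1}^m\int_{K_l}\|W_0(z)-W_0(z_l)\|_u^2\,\mu(dz)\le\vep .
\]
Put $\Pi F=\sum_lF(z_l)\1_{K_l}$. Integrating \eqref{eq:inc} gives $\E[\|F-\Pi F\|_\mu^2]\le4c_0\vep$ for $F=S_n$ and for $F=G$. In particular, $G$ is a Gaussian element of $L^2(\mu)$, being a mean square limit of the Gaussian step functions $\Pi G$. Since $\Pi S_n\std\Pi G$, every bounded $1$-Lipschitz function $f$ on $L^2(\mu)$ satisfies
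\[
\limsup_{n\to\infty}\big|\E[f(S_n)]-\E[f(G)]\big|\le4\sqrt{c_0\vep}.
\]
Let $\vep\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:cov},
\[
\Delta_n:=\sqrt n\,(C_n-C)=S_n-J_n,\qquad S_n=\sqrt n\,\E_n[W],\qquad J_n=\sqrt n\,\E_n[U]\,\E_n[V].
\]
By \eqref{eq:mom}, the variables $A_0$, $B_0$ and $A_0B_0$ belong to $L^u(\P)$.

\emph{The sum.} The fields $W_k$ are bounded and have continuous paths, so $z\mapsto W_0(z)$ is continuous into $L^u(\P)$. By \eqref{eq:env}, $\|W_0(s,t)\|_u\le2\rho(s)\rho(t)\|A_0B_0\|_u$. In view of \eqref{eq:mu} and (a), Lemma~\ref{lem:clt} applies on $O$ and gives $S_n\std G$. The covariance inequality shows that the series \eqref{eq:G} converge absolutely, so they are the limiting second moments.

\emph{The product.} Fix $M>0$ and let $\Omega_n=\{\E_n[B]\le M\}$. On this event $|\E_n[V(t)]|\le M\rho(t)$ for all $t$. Apply \eqref{eq:P} to the real and imaginary parts of $U_k(s)$ to get
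\begin{equation}\label{eq:dom}
\E\big[|J_n(s,t)|^2\1_{\Omega_n}\big]\le M^2\rho(t)^2\,\E\big[n|\E_n[U(s)]|^2\big]
\le2c_0M^2\|A_0\|_u^2\,\rho(s)^2\rho(t)^2 .
\end{equation}
The right-hand side is $\mu$-integrable.

The left-hand side of \eqref{eq:dom} tends to zero for fixed $(s,t)$. Indeed, nonnegative variables that converge in distribution, and whose means converge to the finite mean of the limit, are uniformly integrable; see Billingsley (1999), Theorem~3.6. So by \eqref{eq:P}, applied again to real and imaginary parts, the sequence $n|\E_n[U(s)]|^2$ is uniformly integrable. The other factor $|\E_n[V(t)]|^2$ is at most $4$ and tends to zero in probability.

Dominated convergence now gives $\E[\|J_n\|_\mu^2\1_{\Omega_n}]\to0$. By Markov's inequality, $\P(\Omega_n^c)\le\E[B_0]/M$. Since $M$ is arbitrary, $\|J_n\|_\mu\stp0$. Hence $\Delta_n\std G$ in $L^2(\mu)$.

\emph{The two limits.} If $X_0$ and $Y_0$ are independent, then $C=0$ and $nT_n=\|\Delta_n\|_\mu^2$. In general, $|C(s,t)|\le\rho(s)\rho(t)\E[A_0B_0]$, so $C\in L^2(\mu)$ and
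\[
\sqrt n\,(T_n-T)=\int2\,\mathrm{Re}\{\Delta_n\ov C\}\,d\mu+n^{-1/2}\|\Delta_n\|_\mu^2 .
\]
Both assertions follow from the continuous mapping theorem. The limit in (2) is normal because it is a continuous real-linear functional of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ar}}\label{app:ar}

Here $\|\cdot\|$ is the norm of $L^2(\mu_1)$, and $(f\otimes g)(s,t)=f(s)g(t)$, so that $\|f\otimes g\|_\mu=\|f\|\,\|g\|$. The average $\E_n$ now runs over $p<j\le n-h$. For sequences $f=(f_j)$ and $g=(g_j)$ in $L^2(\mu_1)$, define the bilinear expression
\[
[f,g]_h=\E_n[f_j\otimes g_{j+h}]-\E_n[f_j]\otimes\E_n[g_{j+h}].
\]
It satisfies
\begin{equation}\label{eq:bil}
\|[f,g]_h\|_\mu\le\E_n\big[\|f_j\|\,\|g_{j+h}\|\big]+\E_n\|f_j\|\;\E_n\|g_{j+h}\|
\le2\big(\E_n\|f_j\|^2\;\E_n\|g_{j+h}\|^2\big)^{1/2}.
\end{equation}
Put $\bdel=\bphi-\wh\bphi$ and
\[
d_j=\wh Z_j-Z_j=\bdel^T\bfX_{j-1},\qquad U_j(s)=\ex^{isZ_j}-\varphi_Z(s),\qquad D_j(s)=\ex^{is\wh Z_j}-\ex^{isZ_j}.
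\]
Then $T^{\wh Z}_{n,\mu}(h)=\|[U,U]_h+H_h\|_\mu^2$, where
\[
H_h=[D,U]_h+[U,D]_h+[D,D]_h .
\]
Take $\theta=1$ in case (1) and $\theta=\kappa/2$ in case (2). Then $\int\rho^2d\mu_1<\infty$ and $\E[|Z|^{2\theta}]<\infty$. Lemma~\ref{lem:env} gives $\E[\|U_0\|^2]<\infty$, and Theorem~\ref{thm:cons} gives $\|[U,U]_0\|_\mu^2\to T^Z_\mu(0)$ almost surely. So the assertions about $R^{\wh Z}_{n,\mu}$ follow from those about $T^{\wh Z}_{n,\mu}$ once we know that $\|H_0\|_\mu\stp0$.

In case (1) we shall use the identities
\begin{equation}\label{eq:ids}
\E[U_0(s)Z_0]=-i\varphi_Z'(s),\qquad \E[U_0(s)\bfX_{h-1}]=-i\varphi_Z'(s)\Psi_h .
\end{equation}
The second holds because $Z_0$ has coefficient $\psi_{h-k}$ in $X_{h-k}$.

\begin{lemma}\label{lem:noise}
For $h\ge1$, $\sqrt n\,[U,U]_h\std G_h$ in $L^2(\mu)$. In case (1), this holds jointly with $\sqrt n\,(\wh\bphi-\bphi)\std\bfQ$, and the limit satisfies \eqref{eq:GQ}.
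\end{lemma}

\begin{proof}
The $U_j$ are iid and centered, so the product of averages in $[U,U]_h$ has norm $O_\P(1/n)$. The bounded continuous fields $W_j=U_{j-h}\otimes U_j$ are stationary ergodic martingale differences for the filtration of $(Z_j)$, and $\int\|W_0(z)\|_2^2\,\mu(dz)=(\E[\|U_0\|^2])^2<\infty$. Apply (b) and Lemma~\ref{lem:clt}.

In case (1), first add to $O$ a set of $p$ isolated points, each of mass one, and let the values of $W_j$ there be the coordinates of $\bfX_{j-1}Z_j$. These are square integrable martingale differences for the same filtration. The joint convergence then follows from \eqref{eq:ls}, since $n^{-1}\sum_k\bfX_{k-1}\bfX_{k-1}^T$ converges almost surely to the nonsingular matrix $\Gamma_p$. The limiting covariances are those of a single martingale difference. In particular, $\E[G_h(s,t)\bfQ]=\Gamma_p^{-1}\E[U_0(s)\bfX_{h-1}]\,\E[U_h(t)Z_h]$, and \eqref{eq:ids} gives \eqref{eq:GQ}.
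\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ar}(1)]
By Lemma~\ref{lem:noise}, $\bdel=O_\P(n^{-1/2})$. Since $\E[|\bfX_0|^2]<\infty$, we have $\max_{j\le n}|\bfX_j|=o_\P(\sqrt n)$. Hence
\[
\sum_{p<j\le n}d_j^2=O_\P(1),\qquad\max_{p<j\le n}|d_j|\stp0 .
\]
Let $L_j(s)=is\,\ex^{isZ_j}$. The inequalities $|\ex^{iy}-1|\le|y|$ and $|\ex^{iy}-1-iy|\le|y|(2\wedge|y|)$ give
\[
\|D_j\|\le c|d_j|,\qquad\|D_j-d_jL_j\|\le|d_j|\,\omega(|d_j|),\qquad
\omega(x)^2=\int s^2(2\wedge|s|x)^2\,\mu_1(ds).
\]
By \eqref{eq:m2}, $\omega(x)\downarrow0$ as $x\downarrow0$. Thus $\sum_j\|D_j\|^2=O_\P(1)$ and $\sum_j\|D_j-d_jL_j\|^2\stp0$.

Now \eqref{eq:bil} shows that $\|H_0\|_\mu\stp0$. With $L^{(k)}_j=X_{j-k}L_j$, it also shows that, in $L^2(\mu)$,
\[
\sqrt n\,H_h=\sum_{k=1}^p\sqrt n\,\delta_k\big([L^{(k)},U]_h+[U,L^{(k)}]_h\big)+o_\P(1).
\]
The ergodic theorem holds for sequences in a separable Hilbert space whose norm is integrable; see Krengel (1985), Chapter~4. Since $h\ge1$, $U_h$ is centered and independent of $L^{(k)}_0$, and $L_h$ is independent of $(U_0,X_{h-k})$. Therefore, almost surely in $L^2(\mu)$,
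\[
[L^{(k)},U]_h\to0,\qquad
[U,L^{(k)}]_h\to\E[U_0(s)X_{h-k}]\;it\,\varphi_Z(t)=\psi_{h-k}\,t\,\varphi_Z(t)\,\varphi_Z'(s),
\]
where we used \eqref{eq:ids}. By Lemma~\ref{lem:noise}, $\sqrt n\,([U,U]_h,\bdel)\std(G_h,-\bfQ)$. Hence $\sqrt n\,([U,U]_h+H_h)\std G_h+\xi_h$, which proves \eqref{eq:arlim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ar}(2)]
By Lemma~\ref{lem:noise} it suffices to show that $\sqrt n\,\|H_h\|_\mu\stp0$ for every $h\ge0$. Like DMMW, we use the theorem of Hannan and Kanter (1977): under the present assumptions on the noise, $n^{1/\beta}\bdel\to0$ almost surely for every $\beta>\alpha$.

Choose $\gamma$ with $\alpha/2<\gamma<\min(1,\alpha-\kappa/2)$. Then $\sqrt n\,|\bdel|^\gamma\to0$ almost surely, and $\int|s|^{2\gamma}\mu_1(ds)<\infty$ by \eqref{eq:m2} and \eqref{eq:kappa}. Put $N_j=1+|Z_j|+|\bfX_{j-1}|$. This variable has moments of all orders below $\alpha$, because $(\psi_j)$ decays geometrically. On the event $\{|\bdel|\le1\}$, the inequality $|\ex^{iy}-1|\le2|y|^\gamma$ and Lemma~\ref{lem:env} give
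\[
\|D_j\|\le c\,|\bdel|^\gamma N_j^\gamma,\qquad\|U_j\|+\|U_j+D_j\|\le c\,N_j^{\kappa/2}.
\]
By H\"older's inequality, $\E[N_j^\gamma N_k^{\kappa/2}]\le\E[N_0^{\gamma+\kappa/2}]<\infty$ for all $j,k$. Apply the first inequality in \eqref{eq:bil} to $H_h=[D,U]_h+[U+D,D]_h$. This gives $\|H_h\|_\mu=|\bdel|^\gamma\,O_\P(1)=o_\P(n^{-1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} Betken, A. and Dehling, H. (2021) Test for independence of long-range dependent time series using distance covariance. arXiv:2107.03041.

\bibitem{B61} Billingsley, P. (1961) The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} \textbf{12}, 788--792.

\bibitem{B99} Billingsley, P. (1999) \emph{Convergence of Probability Measures}, 2nd edition. Wiley, New York.

\bibitem{CK} Cremers, H. and Kadelka, D. (1986) On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L^E_p$. \emph{Stochastic Process. Appl.} \textbf{21}, 305--317.

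\bibitem{DMMW} Davis, R.A., Matsui, M., Mikosch, T. and Wan, P. (2018) Applications of distance correlation to time series. \emph{Bernoulli} \textbf{24}, 3087--3116. arXiv:1606.05481.

\bibitem{DSW} Dehling, H., Sharipov, O.Sh. and Wendler, M. (2015) Bootstrap for dependent Hilbert space-valued random variables with application to von Mises statistics. \emph{J. Multivariate Anal.} \textbf{133}, 200--215.

\bibitem{De} Denker, M. (1986) Uniform integrability and the central limit theorem for strongly mixing processes. In \emph{Dependence in Probability and Statistics}. Birkh\"auser, Boston.

\bibitem{DFG} Diz-Castro, D., Febrero-Bande, M. and Gonz\'alez-Manteiga, W. (2026) Kernel-based independence and mean independence tests for weakly dependent data. arXiv:2604.28104.

\bibitem{Do} Doukhan, P. (1994) \emph{Mixing: Properties and Examples}. Springer, New York.

\bibitem{F} Feuerverger, A. (1993) A consistent test for bivariate dependence. \emph{Internat. Statist. Rev.} \textbf{61}, 419--433.

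\bibitem{HK} Hannan, E.J. and Kanter, M. (1977) Autoregressive processes with infinite variance. \emph{J. Appl. Probab.} \textbf{14}, 411--415.

\bibitem{IL} Ibragimov, I.A. and Linnik, Yu.V. (1971) \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, Groningen.

\bibitem{Kre} Krengel, U. (1985) \emph{Ergodic Theorems}. De Gruyter, Berlin.

\bibitem{Kro} Kroll, M. (2022) Asymptotic behaviour of the empirical distance covariance for dependent data. \emph{J. Theoret. Probab.} \textbf{35}, 1226--1246.

\bibitem{MPU} Merlev\`ede, F., Peligrad, M. and Utev, S. (1997) Sharp conditions for the CLT of linear processes in a Hilbert space. \emph{J. Theoret. Probab.} \textbf{10}, 681--693.

\bibitem{SRB} Sz\'ekely, G.J., Rizzo, M.L. and Bakirov, N.K. (2007) Measuring and testing dependence by correlation of distances. \emph{Ann. Statist.} \textbf{35}, 2769--2794.

\bibitem{WD} Wan, P. and Davis, R.A. (2022) Goodness-of-fit testing for time series models via distance covariance. \emph{J. Econometrics} \textbf{227}, 4--24.

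\bibitem{Zh} Zhou, Z. (2012) Measuring nonlinear dependence in time-series, a distance correlation approach. \emph{J. Time Series Anal.} \textbf{33}, 438--457.

\end{thebibliography}

\end{document}
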